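\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Threshold resonances for waveguides of arbitrary shape]{Eigenvalue inequalities and threshold resonances for waveguides of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda\subset\RR^d$ be a domain in which the essential spectrum of the Dirichlet Laplacian starts at $\nu>0$. If $\Lambda$ has straight cylindrical branches, the absence of threshold resonances is known to be equivalent to an inequality for one eigenvalue of a Dirichlet--Neumann problem on a bounded center. We prove that this criterion holds for every uniformly Lipschitz domain with finite discrete spectrum, whatever its shape at infinity, provided that curved cuts are allowed. More precisely, the number of discrete eigenvalues plus the number of threshold resonances equals the least number of eigenvalues that a center can have in $[0,\nu]$. An optimal center is cut out along the gradient lines of a positive function. For cylindrical branches we also show that the strict inequality in the criterion can be replaced by a non-strict one, the straight cylinder being the only exception.
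\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda\subset\RR^d$, $d\ge2$, be an unbounded connected open set and $-\Delta^\Lambda_D$ be its Dirichlet Laplacian. We denote by $\nu$ the bottom of the essential spectrum and always assume $0<\nu<\infty$. The number of eigenvalues below $\nu$, counted with multiplicities, is denoted by $N(\Lambda)$. We are interested in the solutions of
\begin{equation}\label{eq-bd}
-\Delta u=\nu u \text{ in }\Lambda,\qquad u=0\text{ on }\partial\Lambda .
\end{equation}

This problem has mostly been studied for \emph{star waveguides}. These are Lipschitz domains made of a bounded Lipschitz domain $C$, which we call a \emph{flat center}, and of finitely many disjoint half-infinite cylinders with bounded Lipschitz cross-sections, attached to $C$ along their bases. A non-trivial bounded solution of \eqref{eq-bd} is then called a threshold resonance. Such solutions determine the vertex conditions on the graph to which a network of thin tubes shrinks \cite{grieser,mv}. Let $-\Delta^C_{DN}$ be the Laplacian in $C$ with the Neumann condition on the bases of the cylinders and the Dirichlet condition elsewhere. The following criterion is known.

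\begin{prop}\label{prop-known}
A star waveguide $\Lambda$ has no threshold resonance if and only if it has a flat center $C$ with
\begin{equation}\label{eq-crit}
\lambda_{N(\Lambda)+1}(-\Delta^C_{DN})>\nu .
\end{equation}
\end{prop}

The sufficiency is the main theorem of Pankrashkin \cite{pank}, and the necessity is due to Bakharev and Nazarov \cite[Theorem 2.1]{bn}. An analogue for Robin Laplacians in sectors was recently obtained in \cite{pank2}. Proposition~\ref{prop-known} relies on the product structure of the branches: the transverse ground state satisfies the Neumann condition on each cross-section, so nothing is lost by cutting there. This is not so for curved, periodic or widening branches. Even a superexponentially decaying perturbation of a strip can make all flat cuts useless, see subsection~\ref{ss-wide}.

Our aim is to show that the criterion nevertheless needs no assumption on the shape of $\Lambda$ at infinity. We first extend the two notions involved. All functions are real-valued, and for measurable $A\subset\Lambda$ we put
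\[
q_A(u):=\int_A\big(|\nabla u|^2-\nu u^2\big)\dd x,\qquad q:=q_\Lambda .
\]
A \emph{center} of $\Lambda$ is a non-empty bounded open set $C\subset\Lambda$ such that
\begin{equation}\label{eq-center}
q_{\Lambda\setminus C}(u)\ge0\quad\text{for all }u\in H^1_0(\Lambda).
\end{equation}
The operator $-\Delta^C_{DN}$ in $L^2(C)$ is generated by the form $\int_C|\nabla u|^2\dd x$ on the closure of $\{u|_C:u\in C_c^\infty(\Lambda)\}$ in $H^1(C)$, and $\lambda_j(-\Delta^C_{DN})$ are its min-max values. A flat center is a center, and for it one recovers the above operator.

A \emph{threshold resonance} is a non-trivial solution of $-\Delta u=\nu u$ in $\Lambda$ which is the limit in $L^2_\loc(\Lambda)$ of functions $u_n\in H^1_0(\Lambda)$ with $\sup_n q(u_n)<\infty$. Let $M(\Lambda)$ be the maximal number of linearly independent threshold resonances. This is the usual notion of a virtual level: if $N(\Lambda)<\infty$, a weak attractive potential produces exactly $M(\Lambda)$ new eigenvalues (subsection~\ref{ss-upper}). For star waveguides it agrees with the previous definition, see Proposition~\ref{prop-bounded} below.

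Finally, $\Lambda$ is \emph{uniformly Lipschitz} if there are $r_0,L>0$ such that, in the ball of radius $r_0$ around any $\xi\in\partial\Lambda$ and in suitable Cartesian coordinates with origin $\xi$, it coincides with a set
\begin{equation}\label{eq-epi}
G=\{x: x_d>f(x_1,\dots,x_{d-1})\},\qquad f(0)=0,\quad |\nabla f|\le L .
\end{equation}
This is a local condition, satisfied in particular by all star waveguides. Our main result is the following.

\begin{theorem}\label{thm1}
\textup{(a)} If $\lambda_{k+1}(-\Delta^C_{DN})>\nu$ for some center $C$ and some $k\ge0$, then $N(\Lambda)+M(\Lambda)\le k$.

\textup{(b)} If $\Lambda$ is uniformly Lipschitz and $N(\Lambda)<\infty$, then $M(\Lambda)<\infty$, and any compact subset of $\Lambda$ is contained in a connected center $C$ with
\[
\lambda_{N(\Lambda)+M(\Lambda)+1}(-\Delta^C_{DN})>\nu .
\]
\end{theorem}

Thus, for every uniformly Lipschitz $\Lambda$,
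\[
N(\Lambda)+M(\Lambda)=\min_{C}\,\#\big\{j:\lambda_j(-\Delta^C_{DN})\le\nu\big\},
\]
where $C$ runs over all centers and $\min\emptyset=\infty$. In other words, one well-chosen Neumann cut always gives the exact count. In particular:

\begin{corol}\label{cor1}
A uniformly Lipschitz domain with $N(\Lambda)<\infty$ has no threshold resonance if and only if \eqref{eq-crit} holds for some center $C$.
\end{corol}

The link with bounded solutions is given by the next statement, proved in Appendix~\ref{app}. We write $B_r:=\{x\in\RR^d:|x|<r\}$.

\begin{prop}\label{prop-bounded}
Let $\Lambda$ be uniformly Lipschitz.

\textup{(a)} If the volume of $\Lambda\cap B_r$ is $\cO(r^2)$ for large $r$, then each non-trivial bounded solution of \eqref{eq-bd} is a threshold resonance.

\textup{(b)} Assume that for some $r$ there is a bounded function $\phi>0$ in $\Lambda\setminus\overline{B_r}$, vanishing on $\partial\Lambda$, such that $-\Delta\phi=U\phi$ with a bounded smooth $U\ge\nu$. Then $N(\Lambda)<\infty$, and each threshold resonance is a bounded solution of \eqref{eq-bd}.
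\end{prop}

Both assumptions hold for junctions of cylinders, periodic tubes and flat layers, see subsection~\ref{ss-per}. Hence the theorem of \cite{pank} is the case $k=N(\Lambda)$ of Theorem~\ref{thm1}(a). In its original setting it can also be sharpened.

\begin{theorem}\label{thm2}
Let $\Lambda$ be a star waveguide other than a straight cylinder $\RR\times\omega$, and let $C$ be a flat center. If $\lambda_{k+1}(-\Delta^C_{DN})\ge\nu$, then $N(\Lambda)+M(\Lambda)\le k$. In particular, the non-strict version of \eqref{eq-crit} excludes threshold resonances.
\end{theorem}

The straight cylinder is a true exception, as it has $N=0$, $M=1$ and $\lambda_1(-\Delta^C_{DN})=\nu$. The equality case occurs for two crossing strips, where it was treated in \cite{pank} by a separate symmetry argument.

Theorem~\ref{thm1} is proved in Section~\ref{s1}. Part (a) uses the potential perturbation of \cite{pank}, together with an energy space which goes back to the work of Fischer-Colbrie \cite{fc} and Devyver \cite{dev} on operators of finite index. The main work lies in part (b). A cut along the gradient lines of a positive solution costs nothing; this is the idea of Weinberger's effectless cut \cite{wein}, see \cite{abgp,bce} for recent developments. In an unbounded domain the gradient lines may run to infinity or arrive from there, and then they do not enclose a bounded set. We show that the flux carried by such lines is exponentially small, because $\nu>0$. We also construct a supersolution which leaves a polynomially small reserve of positivity where these lines have to be truncated. The reserve absorbs the flux. Theorem~\ref{thm2} is proved in Section~\ref{s2}, and Section~\ref{sexam} contains examples.

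Let us mention the limits of the result. The assumption $\nu>0$ cannot be dropped: for $\Lambda=\RR^3$ one has $N=M=0$, while $\lambda_1(-\Delta^C_{DN})=0=\nu$ for every $C$. We do not know whether part (b) holds without any regularity of $\partial\Lambda$. The center in (b) is open and connected, but, like other sets bounded by gradient lines, it may have cusps, and we do not prove that it can be chosen Lipschitz.

\section{Proof of Theorem~\ref{thm1}}\label{s1}

Part (a) is proved in the first two subsections, and the other four are devoted to part (b). We write $N:=N(\Lambda)$, $M:=M(\Lambda)$ and $\delta(x):=\dist(x,\RR^d\setminus\Lambda)$. The letter $c$ stands for positive constants which may change from line to line.

Let $\psi>0$ be smooth with $-\Delta\psi=(\nu+W)\psi$, and put $X:=\nabla\log\psi$. A direct computation gives
\begin{gather}
\Div X=-\nu-W-|X|^2,\label{eq-div}\\
|\nabla u|^2-\nu u^2=\cE(u)+\Div(u^2X),\qquad \cE(u):=|\nabla u-uX|^2+Wu^2,\label{eq-gs}
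\end{gather}
and $|\nabla u-uX|=\psi|\nabla(u/\psi)|$.

\subsection{The energy space}

The following lemma is essentially known, cf.~\cite{dev,fc}. We include a short proof.

\begin{lemma}\label{lem-space}
One has $N<\infty$ if and only if $q\ge0$ on $C_c^\infty(\Lambda\setminus K_0)$ for some compact $K_0\subset\Lambda$. In that case there is $V\in C_c^\infty(\Lambda)$, $V\ge0$, with the following properties.
\begin{itemize}
\item[(i)] The form $p(u):=q(u)+\int_\Lambda Vu^2\dd x$ is the square of a norm on $H^1_0(\Lambda)$. The completion $\cH$ embeds continuously into $H^1_\loc(\Lambda)$, and $q$ extends continuously to $\cH$.
\item[(ii)] There is a decomposition $\cH=\cH_-\oplus\cH_0\oplus\cH_+$, orthogonal for both $p$ and $q$, such that $q$ is negative definite on $\cH_-$, zero on $\cH_0$, and $q\ge cp$ on $\cH_+$. The non-zero elements of $\cH_0$ are exactly the threshold resonances, $\dim\cH_-=N$ and $\dim\cH_0=M<\infty$.
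\item[(iii)] $\cH_+$ is the common kernel of $N+M$ functionals $\ell_j(u)=\int_\Lambda Vv_ju\,\dd x$ with $v_j\in\cH$.
\end{itemize}
\end{lemma}

\begin{proof}
By the min-max principle, $N$ is the maximal dimension of a subspace of $C_c^\infty(\Lambda)$ on which $q$ is negative definite. If $N<\infty$, choose $K_0$ containing the supports of the functions of such a maximal subspace. Then $q\ge0$ on $C_c^\infty(\Lambda\setminus K_0)$ by maximality.

Conversely, let such a $K_0$ be given. By the Allegretto--Piepenbrink theorem (see e.g.~\cite{pt}), the equation $-\Delta\phi=\nu\phi$ has a positive solution on each component of $\Lambda\setminus K_0$. Modifying it near $K_0$, we obtain a smooth $\phi>0$ on $\Lambda$ with $-\Delta\phi=(\nu-V_0)\phi$ and $V_0\in C_c^\infty(\Lambda)$. Take $V\in C_c^\infty(\Lambda)$ with $V\ge\max(V_0,0)$ and $V\not\equiv V_0$. By \eqref{eq-gs},
\begin{equation}\label{eq-p}
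p(u)=\int_\Lambda\Big(\phi^2\big|\nabla(u/\phi)\big|^2+(V-V_0)u^2\Big)\dd x .
\end{equation}
By the Poincar\'e inequality, $p$ controls the $H^1$-norm on each compact subset of $\Lambda$. Moreover, \eqref{eq-p} shows that a $p$-Cauchy sequence which tends to zero locally tends to zero in $\cH$. This gives (i).

Define $T:\cH\to\cH$ by $p(Tu,v)=\int_\Lambda Vuv\,\dd x$. This operator is self-adjoint and compact, and $q(u,v)=p\big((1-T)u,v\big)$. Let $\cH_-$, $\cH_0$, $\cH_+$ be its spectral subspaces for $(1,\infty)$, $\{1\}$, $(-\infty,1)$. The first two are finite-dimensional, and $\dim\cH_-=N$ because $C_c^\infty(\Lambda)$ is dense in $\cH$. In particular, $N<\infty$. The space $\cH_0$ consists of the solutions of $-\Delta u=\nu u$ lying in $\cH$, so its non-zero elements are threshold resonances. If $u$ is a threshold resonance, the approximating sequence is bounded in $\cH$, hence $u\in\cH_0$. For (iii) take a basis $(v_j)$ of $\cH_-\oplus\cH_0$ made of eigenvectors of $T$.
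\end{proof}

\subsection{Any center gives an upper bound}\label{ss-upper}

Let $\lambda_{k+1}(-\Delta^C_{DN})>\nu+\gamma$ with $\gamma>0$, and let $B$ be a ball with $\overline B\subset C$. By \eqref{eq-center}, for $u\in C_c^\infty(\Lambda)$ we have
\[
q^\gamma(u):=q(u)-\gamma\int_Bu^2\dd x\ge q_C(u)-\gamma\int_Cu^2\dd x .
\]
Hence a subspace of $C_c^\infty(\Lambda)$ on which $q^\gamma$ is negative definite has dimension at most $k$. So $N\le k$, Lemma~\ref{lem-space} applies, and by density the same bound holds for subspaces of $\cH$. On $\cH_-\oplus\cH_0$ we have $q\le0$, with equality only on $\cH_0$. A non-zero element of $\cH_0$ is real-analytic and cannot vanish on $B$. Thus $q^\gamma$ is negative definite on $\cH_-\oplus\cH_0$, and $N+M\le k$. Part (a) is proved.

Note that, whenever $N<\infty$ and $\overline B\subset\Lambda$, the form $q^\gamma$ remains positive on $\cH_+$ for small $\gamma>0$. So $-\Delta^\Lambda_D-\gamma1_B$ has exactly $N+M$ eigenvalues below $\nu$, as claimed in the introduction.

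\subsection{Positive solutions near the boundary}

For the rest of the section, $\Lambda$ is uniformly Lipschitz and $N<\infty$. We need two classical facts about the sets $G$ in \eqref{eq-epi}. Here $e_d$ is the last coordinate vector, and $\delta$ refers to $G$.

\begin{itemize}
\item[(B1)] Let $|U|\le c_0$. There are $r_1,\alpha,\beta>0$ and $\kappa>1$, depending only on $d,L,c_0$, with the following property. Let $r\le r_1$, and let $v\ge0$ and $w>0$ be weak solutions of $-\Delta v=Uv$ in $G\cap B_{\kappa r}$ vanishing on $\partial G$. Then in $G\cap B_r$ one has
\[
\kappa^{-1}\Big(\frac\delta r\Big)^\beta v(re_d)\le v\le\kappa\Big(\frac\delta r\Big)^\alpha v(re_d),
\qquad \frac vw\le\kappa\,\frac{v(re_d)}{w(re_d)} .
\]
\item[(B2)] If $h>0$ is harmonic in $G$ and vanishes continuously on $\partial G$, then $\partial h/\partial x_d>0$ in $G$.
\end{itemize}

In (B1), the lower bound follows from the Harnack inequality. The other two bounds are the Carleson estimate, combined with boundary H\"older continuity, and the boundary Harnack principle. They are proved in \cite{cfms} for uniformly elliptic equations in divergence form, see also \cite[Chapter 11]{cs}. To reduce to that case, extend $U$ by zero and choose a solution $g$ with $\frac12\le g\le2$ in a small ball; then $\Div\big(g^2\nabla(v/g)\big)=0$. Fact (B2) is Caffarelli's monotonicity lemma, see \cite{caf} or \cite[Chapter 11]{cs}: the derivative is non-negative in a neighborhood of $0$ whose size is proportional to that of the ball where $h$ is defined. Hence it is non-negative everywhere, and positive by the strong maximum principle. We also use the interior estimates of \cite[Chapters 8 and 9]{gt}. In particular, a positive solution of $-\Delta v=Uv$ in $\Lambda$ satisfies
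\begin{equation}\label{eq-grad}
|\nabla\log v|\le c/\min(\delta,1).
\end{equation}

\begin{lemma}\label{lem-loc}
For each $r>0$, the space $\cH$ embeds continuously into $H^1(\Lambda\cap B_r)$.
\end{lemma}

\begin{proof}
We may take $r$ large. For $n>r$ let $\mu_n$ be the infimum of $p(u)$ over $u\in H^1_0(\Lambda\cap B_n)$ with $\|u\|_{L^2(\Lambda\cap B_r)}=1$. On this space $p$ is positive definite and differs from the Dirichlet integral by a compact form, so it is coercive. Hence the infimum is attained at some $u_n\ge0$, and $-\Delta u_n=(\nu-V+\mu_n1_{B_r})u_n$ in $\Lambda\cap B_n$. The numbers $\mu_n$ do not increase, so these potentials are uniformly bounded. By (B1) and the Harnack inequality, there is a compact $K'\subset\Lambda$ such that for large $n$
\[
1=\|u_n\|^2_{L^2(\Lambda\cap B_r)}\le c\|u_n\|^2_{L^2(K')}\le c\,p(u_n)=c\mu_n .
\]
Thus $\|u\|^2_{L^2(\Lambda\cap B_r)}\le c\,p(u)$ for all $u\in C_c^\infty(\Lambda)$. To bound the gradient, take $\eta\in C_c^\infty(\RR^d)$ with $0\le\eta\le1$ and use \eqref{eq-p}:
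\[
\|\nabla(\eta u)\|^2_{L^2}\le p(\eta u)+\nu\|\eta u\|^2_{L^2}\le2p(u)+2\|u\nabla\eta\|^2_{L^2}+\nu\|\eta u\|^2_{L^2}.\qedhere
\]
\end{proof}

It follows that $\eta u\in H^1_0(\Lambda)$ for all $u\in\cH$ and $\eta\in C_c^\infty(\RR^d)$. Hence, if $u\in\cH$ solves $-\Delta u=Uu$ with a bounded $U$, then $u$ is continuous on $\overline\Lambda$ and vanishes on $\partial\Lambda$.

\subsection{A supersolution with a reserve}

Put $a(x):=(1+|x|^2)^{-d}$. This function is integrable on $\RR^d$.

\begin{lemma}\label{lem-psi}
There exist a smooth positive $\psi\in\cH$, a number $\eps>0$, and a smooth bounded domain $K$ with $\overline K\subset\Lambda$, containing $\supp V$ and any prescribed compact subset of $\Lambda$, such that $W:=-\Delta\psi/\psi-\nu$ is bounded and the following holds.
\begin{itemize}
\item[(i)] $W=\eps a\,(1+\psi^2)^{-2}$ in $\Lambda\setminus K$.
\item[(ii)] There are Lipschitz functions $\chi_n:\Lambda\to[0,1]$ with compact supports such that $\chi_n\to1$ in $L^2_\loc(\Lambda)$ and $\int_\Lambda\psi^2|\nabla\chi_n|^2\dd x\to0$.
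\item[(iii)] $\int_K\cE(u)\,\dd x\ge c\|u\|^2_{H^1(K)}$ for all $u\in H^1(K)$ annihilated by $\ell_1,\dots,\ell_{N+M}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\rho\in C_c^\infty(\Lambda)$ with $\rho\ge0$, $\rho\not\equiv0$. For $\eps\in[0,1]$ consider on $\cH$ the functional
\[
I_\eps(u):=p(u)-2\int_\Lambda\rho u\,\dd x+\eps\int_\Lambda\frac{a}{1+u^2}\,\dd x .
\]
It is continuous and coercive. Its last term is weakly continuous, by local compactness and dominated convergence. A minimizing sequence can be taken in $H^1_0(\Lambda)$ and replaced by its absolute values, so there is a minimizer $\psi_\eps\ge0$. It solves
\[
(-\Delta+V-\nu)\psi_\eps=\rho+\frac{\eps a\psi_\eps}{(1+\psi_\eps^2)^2},
\]
hence it is smooth and positive. The corresponding function $W$ is
\[
W_\eps=\frac\rho{\psi_\eps}-V+\frac{\eps a}{(1+\psi_\eps^2)^2}.
\]
It is bounded, and (i) holds as soon as $K$ contains $\supp V$ and $\supp\rho$. Furthermore,
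\[
p(\psi_\eps-\psi_0)=I_0(\psi_\eps)-I_0(\psi_0)\le I_\eps(\psi_0)-I_0(\psi_0)\le\eps\int_\Lambda a\,\dd x,
\]
and the interior estimates give $\psi_\eps\to\psi_0$ in $C^1_\loc(\Lambda)$ as $\eps\to0$.

By \eqref{eq-gs}, for $u\in C_c^\infty(\Lambda)$ we have
\begin{equation}\label{eq-peps}
p(u)=\int_\Lambda\Big(\psi_\eps^2\big|\nabla(u/\psi_\eps)\big|^2+(W_\eps+V)u^2\Big)\dd x .
\end{equation}
As $W_\eps+V\ge0$, this identity extends to $\cH$. Let $u_n\in C_c^\infty(\Lambda)$ converge to $\psi_\eps$ in $\cH$. Then
\[
\int_\Lambda\psi_\eps^2\big|\nabla(u_n/\psi_\eps)\big|^2\dd x\le p(u_n-\psi_\eps)\to0,
\]
and truncating $u_n/\psi_\eps$ at the levels $0$ and $1$ gives (ii) for every $\eps\in[0,1]$.

We now prove (iii) for $\eps=0$, writing $\cE_0$ for the corresponding expression in \eqref{eq-gs}. Let $K_1\subset K_2\subset\dots$ be an exhaustion of $\Lambda$ by smooth relatively compact domains, with $K_1$ containing $\supp V$, $\supp\rho$ and the prescribed compact set. Then $\supp W_0\subset K_1$. Suppose that for each $n$ there is a non-zero $u_n=\psi_0f_n\in H^1(K_n)$, annihilated by all $\ell_j$, with
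\[
\int_{K_n}\cE_0(u_n)\,\dd x=\int_{K_n}\psi_0^2|\nabla f_n|^2\dd x+\int_{K_1}W_0u_n^2\,\dd x\le0 .
\]
If $u_n=0$ on $K_1$, then $f_n$ is constant and $u_n\equiv0$. So we may assume $\|u_n\|_{L^2(K_1)}=1$. Then $(f_n)$ is bounded in each $H^1(K_j)$, and a subsequence converges to some $f$ weakly in $H^1_\loc(\Lambda)$. The function $u:=\psi_0f$ is non-zero, is annihilated by all $\ell_j$, and satisfies $\int_\Lambda\cE_0(u)\,\dd x\le0$. In particular, $\psi_0\nabla f\in L^2(\Lambda)$.

We claim that $u\in\cH$. Let $f^{(k)}$ be the truncation of $f$ at the levels $\pm k$, and let $\chi_n$ be as in (ii) for $\psi_0$. By \eqref{eq-peps},
\[
p\big(\psi_0\chi_nf^{(k)}\big)\le2\int_\Lambda\psi_0^2|\nabla f|^2\dd x+2k^2\int_\Lambda\psi_0^2|\nabla\chi_n|^2\dd x+\int_\Lambda\rho\psi_0f^2\dd x .
\]
Taking $n=n(k)$ large, we obtain a bounded sequence in $\cH$ which converges to $u$ in $L^2_\loc(\Lambda)$. This proves the claim. Now $u\in\cH_+\setminus\{0\}$, while \eqref{eq-peps} gives $q(u)=\int_\Lambda\cE_0(u)\,\dd x\le0$. This contradicts Lemma~\ref{lem-space}.

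Hence, for some $K=K_n$, the form $\int_K\cE_0\,\dd x$ is positive definite on the common kernel of the $\ell_j$ in $H^1(K)$. It differs from $\|\cdot\|^2_{H^1(K)}$ by a compact form, so it is coercive there. Since $\nabla\log\psi_\eps\to\nabla\log\psi_0$ and $W_\eps\to W_0$ uniformly on $\overline K$, coercivity persists for small $\eps>0$. We fix such an $\eps$ and set $\psi:=\psi_\eps$.
\end{proof}

From now on $\psi$ and $K$ are fixed, and $X$, $W$, $\cE$ refer to this $\psi$. We denote by $\Phi_t$ the local flow of $X$ in $\Lambda$. The \emph{past} of a point $x$ is the curve $t\mapsto\Phi_t(x)$, $t<0$, on its maximal interval of existence. Note that $\psi$ does not decrease along the flow.

\subsection{Where the gradient lines can be truncated}

We show first that long gradient lines end up away from the boundary.

\begin{lemma}\label{lem-past}
For each $\eta>0$ there is $\delta_\eta>0$ such that the past of any $x\in\Lambda$ with $\delta(x)<\delta_\eta$ has length less than $\eta$ and converges to a point of $\partial\Lambda$.
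\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq-low}
|X|\ge c/\delta\quad\text{wherever $\delta$ is sufficiently small.}
\end{equation}
Otherwise there are $x_n\in\Lambda$ with $s_n:=\delta(x_n)\to0$ and $s_n|X(x_n)|\to0$. Use the coordinates \eqref{eq-epi} at a boundary point nearest to $x_n$, and put $h_n(y):=\psi(s_ny)/\psi(s_ne_d)$. Along a subsequence, the rescaled graphs converge locally uniformly to the boundary of a set $G$ of the form \eqref{eq-epi}, and $x_n/s_n\to y_0\in G$. By (B1), on each ball the $h_n$ are bounded by a fixed multiple of the distance to the boundary to the power $\alpha$. They solve equations with potentials $\cO(s_n^2)$. So a subsequence converges in $C^1_\loc(G)$ to a harmonic function $h\ge0$ with $h(e_d)=1$, vanishing continuously on $\partial G$. But $\nabla h(y_0)=0$, which contradicts (B2).

Now fix a small $r>0$. Let $\delta(x)<r/2$, use the coordinates \eqref{eq-epi} at a boundary point nearest to $x$, and put $g:=\big(\psi/\psi(re_d)\big)^{1/\beta}$. By (B1) and \eqref{eq-low}, in $\Lambda\cap B_r$ we have
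\[
g\le c\,\delta^{\alpha/\beta},\qquad|\nabla g|=\beta^{-1}g|X|\ge c,
\]
with constants independent of $x$. Along the past of $x$, the positive function $g$ decreases at the rate $|\nabla g|$ per unit length. So the length of the past, up to its first exit from $B_r$, is at most $c\,\delta(x)^{\alpha/\beta}$. If $\delta(x)$ is small, the past therefore stays in $B_{3r/4}$, has length less than $\eta$, and converges. The limit cannot lie in $\Lambda$, as $X\ne0$ in $\Lambda\cap B_r$.
\end{proof}

Let $\delta_1$ be the number corresponding to $\eta=1$. By \eqref{eq-grad},
\begin{equation}\label{eq-deep}
\text{at the end of any flow arc of length $\ge1$ one has $\delta\ge\delta_1$ and $|X|\le c$.}
\end{equation}

The reserve $W$ is very small where $\psi$ is very large. The next lemma provides a surface which avoids such places. Tile $\RR^d$ by closed cubes with vertices in $s\ZZ^d$, where $s\sqrt d=\delta_1/4$. Below, a cube means a cube $Q$ of this tiling, $x_Q$ is its midpoint, and $3Q$ is the union of all cubes meeting $Q$. We call $Q$ \emph{deep} if it contains a point with $\delta\ge\delta_1$. In that case $\delta\ge\delta_1/2$ on $3Q$, so on $3Q$ the field $X$ is bounded and $\psi$ is comparable to $\psi(x_Q)$, uniformly in $Q$.

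\begin{lemma}\label{lem-cubes}
For each large $R$ there is a finite union $P$ of cubes, containing $\overline{B_R}$ in its interior, such that every deep cube $Q\not\subset P$ meeting $P$ satisfies
\begin{equation}\label{eq-cube}
\|u\|^2_{H^1(Q)}\le c\,|x_Q|^{6d}\int_Q\cE(u)\,\dd x\quad\text{for all }u\in H^1(Q),
\end{equation}
with $c$ independent of $Q$ and $R$.
\end{lemma}

\begin{proof}
Call a deep cube \emph{high} if $\psi(x_Q)>|x_Q|^d$. Suppose that there is an infinite sequence of distinct high cubes $Q_1,Q_2,\dots$ in which consecutive cubes meet. Let $\chi_n$ be as in Lemma~\ref{lem-psi}(ii), and let $m_{n,k}$ be its mean value over $Q_k$. By the Poincar\'e inequality,
\[
|m_{n,k}-m_{n,k+1}|\le c\|\nabla\chi_n\|_{L^2(3Q_k)}\le c\,|x_{Q_k}|^{-d}\|\psi\nabla\chi_n\|_{L^2(3Q_k)} .
\]
For fixed $n$ we have $m_{n,k}=0$ for large $k$. The sets $3Q_k$ have bounded overlap, and $\sum_Q|x_Q|^{-2d}<\infty$. Summing over $k$ and using the Cauchy--Schwarz inequality, we get $m_{n,1}\le c\|\psi\nabla\chi_n\|_{L^2(\Lambda)}\to0$. This is impossible, as $m_{n,1}\to1$.

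By K\"onig's lemma, every connected cluster of high cubes is therefore finite. Let $P$ consist of the cubes meeting $\overline{B_R}$ and of the clusters meeting these cubes. A deep cube $Q\not\subset P$ meeting $P$ is not high. On such a cube $\psi\le c|x_Q|^d$, so $W\ge c|x_Q|^{-6d}$ by Lemma~\ref{lem-psi}(i). Together with $|\nabla u|^2\le2|\nabla u-uX|^2+cu^2$ this gives \eqref{eq-cube}.
\end{proof}

\subsection{Cutting along the gradient lines}

In this subsection $R$ is large, $P$ is given by Lemma~\ref{lem-cubes}, and the constants do not depend on $R$ unless stated otherwise.

By Liouville's formula, the flow multiplies volumes by
\[
J(y,t):=\exp\int_0^t\Div X\big(\Phi_\theta(y)\big)\,\dd\theta .
\]
Outside $K$ we have $W>0$, so \eqref{eq-div} gives $\Div X\le-\nu-|X|^2\le-2\sqrt\nu\,|X|$. Hence, along an arc of duration $t>0$ and length $l$ lying outside $K$,
\begin{equation}\label{eq-J}
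J\le e^{-\nu t},\qquad J\le e^{-2\sqrt\nu\,l}.
\end{equation}
On a piecewise smooth hypersurface with unit normal $n$ we use the \emph{flux measure} $\dd\sigma:=|X\cdot n|\,\dd S$. The area formula has two standard consequences. First, on the union of disjoint arcs starting transversally from a hypersurface, the volume element is $J(y,t)\,\dd\sigma(y)\,\dd t$. Second, if disjoint arcs lead from one hypersurface to another, the map from the initial points to the end points sends $J\,\dd\sigma$ to $\dd\sigma$. Arcs which are tangent to the hypersurface or meet an edge at one of their ends can be ignored, since by Sard's theorem their other ends form a $\sigma$-null set.

\subsubsection*{Definition of the center}
Let $n$ be the outer normal on $\partial K$ and
\[
S^\pm:=\{y\in\partial K:\pm X\cdot n>0\}.
\]
For $y\in S^+$, let $\tau(y)\in(0,\infty]$ be the first time $t>0$ at which $\Phi_t(y)\in\partial K\cup\partial P$. Until then the line stays in a compact subset of $\Lambda$, because $\psi$ does not decrease along it and vanishes on $\partial\Lambda$. Let $S^0$ be the set of $y\in S^-$ whose past lies in $B_R\setminus\overline K$ and converges to a point of $\partial\Lambda\cap B_R$. We put
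\begin{gather*}
A^+:=\{\Phi_t(y):y\in S^+,\ 0<t<\tau(y)\},\qquad A^0:=\text{the union of the pasts of all }y\in S^0,\\
C:=K\cup S^+\cup A^+\cup S^0\cup A^0 .
\end{gather*}
These five sets are disjoint, and $C$ is connected and contained in the interior of $P$.

Let us check that $C$ is open. Take $y\in S^0$, let $\xi$ be the limit of its past, and choose $\eta$ such that the ball of radius $3\eta$ around $\xi$ lies in $B_R\setminus\overline K$. The past of $y$ comes within $\min(\eta,\delta_\eta)$ of $\xi$ in finite time. The same is true for all nearby points of $S^-$, whose pasts stay in $B_R\setminus\overline K$ up to that time. By Lemma~\ref{lem-past} these points belong to $S^0$. So $S^0$ is open in $\partial K$. The set $S^+$ is open too, and $\tau$ is lower semicontinuous. As $X$ is transversal to $\partial K$ on $S^+\cup S^0$, the map $(y,t)\mapsto\Phi_t(y)$ is a local diffeomorphism, and it follows that $C$ is open.

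\subsubsection*{The flux through the cut}
Let $\Gamma_P$ and $\Gamma'$ be the sets of those end points $\Phi_{\tau(y)}(y)$, $y\in S^+$, which lie on $\partial P$ and on $\partial K$ respectively. Up to a $\sigma$-null set, $\Gamma'\subset S^-\setminus S^0$. Put $\Gamma_K:=S^-\setminus(S^0\cup\Gamma')$.

Let $u\in C_c^\infty(\Lambda)$. Along a flow line we have $\frac{\dd}{\dd t}(u^2J)=J\Div(u^2X)$. If $\tau(y)=\infty$, then $u^2J\to0$ by \eqref{eq-J}. On the past of a point of $S^0$, the function $u$ eventually vanishes. Therefore
\begin{align*}
\int_K\Div(u^2X)\,\dd x&=\int_{S^+}u^2\dd\sigma-\int_{S^-}u^2\dd\sigma,\\
\int_{A^+}\Div(u^2X)\,\dd x&=\int_{\Gamma_P}u^2\dd\sigma+\int_{\Gamma'}u^2\dd\sigma-\int_{S^+}u^2\dd\sigma,\\
\int_{A^0}\Div(u^2X)\,\dd x&=\int_{S^0}u^2\dd\sigma .
\end{align*}
We add these identities and use \eqref{eq-gs} and $\int_\Lambda\Div(u^2X)\,\dd x=0$. This gives
\begin{align}
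q_C(u)&=\int_C\cE(u)\,\dd x+\int_{\Gamma_P}u^2\dd\sigma-\int_{\Gamma_K}u^2\dd\sigma,\label{eq-in}\\
q_{\Lambda\setminus C}(u)&=\int_{\Lambda\setminus C}\cE(u)\,\dd x-\int_{\Gamma_P}u^2\dd\sigma+\int_{\Gamma_K}u^2\dd\sigma.\label{eq-out}
\end{align}

\begin{lemma}\label{lem-flux}
For every cube $Q$ one has $\sigma(\Gamma_P\cap Q)\le c\,e^{-2\sqrt\nu|x_Q|}$. Furthermore, $\sigma(\Gamma_K)\le c\,R^{d-1}e^{-2\sqrt\nu R}$.
\end{lemma}

\begin{proof}
An arc from $S^+$ to $Q$ has length at least $|x_Q|-c$, and $\sigma(S^+)<\infty$. So the first bound follows from \eqref{eq-J}.

For the second one, follow the past of $y\in S^-$ as long as it stays in $B_{R-1}\setminus\overline K$. There are four possibilities.
\begin{itemize}
\item It returns to $\partial K$. Apart from a null set of $y$, it does so transversally, and then $y\in\Gamma'$.
\item It ceases to exist in finite time. Then it approaches $\partial\Lambda$, and $y\in S^0$ by Lemma~\ref{lem-past}.
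\item It stays there for all $t<0$. Such pasts are disjoint and lie in a bounded set, while $J(y,t)\ge1$ for all $t<0$. So these $y$ form a $\sigma$-null set.
\item It reaches the sphere $|x|=R-1$.
\end{itemize}
Thus almost every $y\in\Gamma_K$ is of the last type. Let $z$ be the last point before $y$ at which its flow line meets the sphere $|x|=R-2$. This point is preceded by an arc of length at least $1$, so $|X(z)|\le c$ by \eqref{eq-deep}. Hence the set of all such $z$ has flux at most $cR^{d-1}$. The arcs from $z$ to $y$ are disjoint and have length at least $R-c$, and \eqref{eq-J} applies again.
\end{proof}

\subsubsection*{End of the proof}
Let $D$ be either $K$ or a deep cube, and let $\Gamma\subset\partial D$. The field $X$ is bounded on $\partial D$, and the trace maps $H^1(D)$ into $L^{2d/(d-1)}(\partial D)$. By H\"older's inequality,
\begin{equation}\label{eq-trace}
\int_\Gamma u^2\dd\sigma\le c\,\sigma(\Gamma)^{1/d}\|u\|^2_{H^1(D)} .
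\end{equation}

Almost every point of $\Gamma_P$ lies on the boundary of exactly one cube $Q\not\subset P$. This cube is deep by \eqref{eq-deep}, it lies in $\Lambda\setminus C$, and $|x_Q|>R$. By \eqref{eq-trace}, Lemma~\ref{lem-flux} and \eqref{eq-cube}, for large $R$ we have
\[
\int_{\Gamma_P\cap Q}u^2\dd\sigma\le c\,|x_Q|^{6d}e^{-2\sqrt\nu|x_Q|/d}\int_Q\cE(u)\,\dd x\le\int_Q\cE(u)\,\dd x .
\]
We sum over these cubes. Since $\cE(u)\ge0$ outside $K$, the identity \eqref{eq-out} yields $q_{\Lambda\setminus C}(u)\ge0$. By density this holds on $H^1_0(\Lambda)$, so $C$ is a center.

Now let $u\in C_c^\infty(\Lambda)$ be annihilated by $\ell_1,\dots,\ell_{N+M}$. By \eqref{eq-trace}, Lemma~\ref{lem-flux} and Lemma~\ref{lem-psi}(iii), for large $R$ we have
\[
\int_{\Gamma_K}u^2\dd\sigma\le\frac12\int_K\cE(u)\,\dd x .
\]
Fix such an $R$. As $\psi$ is bounded on $C$, the function $W$ has a positive lower bound on $C\setminus K$. So \eqref{eq-in} gives, with some $\gamma>0$ depending on $R$,
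\[
q_C(u)\ge\frac12\int_K\cE(u)\,\dd x+\int_{C\setminus K}Wu^2\dd x\ge\gamma\int_Cu^2\dd x .
\]
The functionals $\ell_j$ depend only on $u|_C$. By the min-max principle, $\lambda_{N+M+1}(-\Delta^C_{DN})\ge\nu+\gamma$. This completes the proof of Theorem~\ref{thm1}.

\section{Proof of Theorem~\ref{thm2}}\label{s2}

The operator $-\Delta^C_{DN}$ has compact resolvent, so $N(\Lambda)<\infty$ by Theorem~\ref{thm1}(a), and Lemmas~\ref{lem-space} and~\ref{lem-loc} apply. Let $Z$ be one of the branches and $e$ be the direction of its axis. The first Dirichlet eigenvalue of each cross-section is at least $\nu$. Hence
\begin{equation}\label{eq-flat}
q(u)\ge q_C(u)+\int_Z|e\cdot\nabla u|^2\dd x
\end{equation}
for $u\in C_c^\infty(\Lambda)$. By Lemma~\ref{lem-loc} and Fatou's lemma, \eqref{eq-flat} extends to all $u\in\cH$, and $u|_C$ belongs to the form domain of $-\Delta^C_{DN}$.

Suppose that $\lambda_{k+1}(-\Delta^C_{DN})\ge\nu$ and $N(\Lambda)+M(\Lambda)>k$. Then there is a non-zero $u\in\cH_-\oplus\cH_0$ whose restriction to $C$ is orthogonal to the first $k$ eigenfunctions of $-\Delta^C_{DN}$. It satisfies $q_C(u)\ge0\ge q(u)$. By \eqref{eq-flat}, we have $q(u)=0$ and $e\cdot\nabla u=0$ in $Z$. The first equality means that $u\in\cH_0$. So $u$ is real-analytic, and $e\cdot\nabla u=0$ in the whole of $\Lambda$.

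Let $x\in\Lambda$ with $u(x)\ne0$. The function $u$ is constant on the line $x+\RR e$ as long as this line stays in $\Lambda$, and $u$ vanishes continuously on $\partial\Lambda$. So the whole line lies in $\Lambda$. By analyticity such points $x$ are dense in $\Lambda$, hence $\overline\Lambda$ is invariant under the translations along $e$. A Lipschitz domain is the interior of its closure. Thus $\Lambda$ is a straight cylinder, contrary to the assumption.

\section{Examples}\label{sexam}

We will use the following standard observation. Suppose that $q_A\ge0$ on $H^1_0(\Lambda)$, and that $u_n\in H^1_0(\Lambda)$ satisfy $q_A(u_n)\to0$ and $u_n\to u$ in $L^2_\loc(\Lambda)$. By the Cauchy--Schwarz inequality, $q_A(u_n,w)\to0$ for every test function $w$. Hence
\begin{equation}\label{eq-null}
-\Delta u=\nu u\text{ in the interior of $A$, and $u$ is real-analytic there.}
\end{equation}

\subsection{Periodic branches and layers}\label{ss-per}

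Let $\Lambda$ be uniformly Lipschitz. Assume that outside a ball it consists of finitely many disjoint ends, each of which coincides there with a half of a cylinder, with a half of a periodic tube of bounded width, or with a flat layer $\RR^2\times\omega$, where $\omega\subset\RR^{d-2}$ is bounded. The volume of $\Lambda\cap B_r$ is then $\cO(r^2)$. Each end carries a bounded positive solution of $-\Delta\phi=\nu_j\phi$, namely the transverse or the periodic ground state. Cutting it off shows that $\nu_j$ belongs to the essential spectrum, so $\nu_j\ge\nu$. By Proposition~\ref{prop-bounded} and Corollary~\ref{cor1}, the discrete spectrum is finite, and \eqref{eq-bd} has no non-trivial bounded solution if and only if \eqref{eq-crit} holds for some center.

Here is an explicit case, a square tube attached to a layer.

\begin{prop}
Let $\Lambda=\big(\RR^2\times(0,1)\big)\cup\big((0,b)^2\times(0,\infty)\big)$ with $0<b<2/\sqrt3$. Then $N(\Lambda)=1$, and \eqref{eq-bd} has no non-trivial bounded solution.
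\end{prop}

\begin{proof}
As $2\pi^2/b^2>\pi^2$, we have $\nu=\pi^2$. The box $C=(0,b)^2\times(0,1)$ is a center, by the Poincar\'e inequality on the vertical segments of the layer and on the horizontal sections of the tube. Using only the Dirichlet condition on its bottom face, we obtain
\[
\lambda_2(-\Delta^C_{DN})\ge\min\Big\{\frac{\pi^2}4+\frac{\pi^2}{b^2},\frac{9\pi^2}4\Big\}>\pi^2 ,
\]
so $N(\Lambda)+M(\Lambda)\le1$. Let $u=\sin\pi x_3$ in the layer and $u=0$ elsewhere. Logarithmic cut-offs in $(x_1,x_2)$ give $u_n\to u$ with $q(u_n)\to0$. Since $u$ is not analytic in $\Lambda$, \eqref{eq-null} shows that $q$ takes negative values. Thus $N(\Lambda)=1$ and $M(\Lambda)=0$, and Proposition~\ref{prop-bounded}(a) concludes the proof.
\end{proof}

\subsection{A waveguide without flat cuts}\label{ss-wide}

Let $\Lambda=\{x\in\RR^2:|x_2|<\frac12+e^{-x_1^2}\}$, for which $\nu=\pi^2$. If $r$ is large, the first Dirichlet eigenvalue of each section with $|x_1|>r$ exceeds $\pi^2-1/(4x_1^2)$. We combine this with the Hardy inequality
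\[
\int_r^\infty\Big(f'(t)^2-\frac{f(t)^2}{4t^2}\Big)\dd t\ge-\frac{f(r)^2}{2r}
\]
on horizontal lines and obtain
\[
q(u)\ge q_{\Lambda\cap\{|x_1|<r\}}(u)-\frac1{2r}\int_{\Lambda\cap\{|x_1|=r\}}u^2\dd x_2 .
\]
The form on the right has discrete spectrum, so $N(\Lambda)<\infty$.

However, no set $C=\Lambda\cap\{s<x_1<t\}$ is a center. To see this, let $u=\zeta(x_1)\cos\pi x_2$ for $|x_2|<\frac12$ and $u=0$ elsewhere, where $\zeta$ is smooth, vanishes for $x_1\le s$ and equals $1$ for $x_1\ge t$. Cut-offs in $x_1$ give $u_n\to u$ with $q_{\Lambda\setminus C}(u_n)\to0$. As $u$ is not analytic in $\Lambda\cap\{x_1>t\}$, the inequality \eqref{eq-center} would contradict \eqref{eq-null}. So flat cuts give no information here, whereas Theorem~\ref{thm1}(b) provides a curved one which gives the exact count.

\subsection{Crossing strips}

Let $\Lambda$ be the union of two perpendicular strips of widths $1$ and $b\in(0,1]$, so that $\nu=\pi^2$. Their intersection is a flat center, and $-\Delta^C_{DN}$ is the Neumann Laplacian of a $1\times b$ rectangle. Its second eigenvalue equals $\nu$ for every $b$, so \eqref{eq-crit} fails for this center. Theorem~\ref{thm2} gives $N(\Lambda)+M(\Lambda)\le1$. Applying \eqref{eq-null} to the transverse ground state of the strip of width $1$, extended by zero, we get $N(\Lambda)\ge1$. Hence there is exactly one discrete eigenvalue and no threshold resonance. For $b=1$ this was shown in \cite{pank}.

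\appendix

\section{Proof of Proposition~\ref{prop-bounded}}\label{app}

(a) We use the computation of \cite{pank}. Let $u$ be a bounded solution and $\eta_n(x):=\eta(x/n)$, where $\eta\in C_c^\infty(B_2)$ equals $1$ on $B_1$. Then $\eta_nu\in H^1_0(\Lambda)$, and testing the equation with $\eta_n^2u$ gives $q(\eta_nu)=\int_\Lambda|\nabla\eta_n|^2u^2\dd x=\cO(1)$.

(b) We may enlarge $r$. Let $v\in H^1_0(\Lambda)$ be non-negative and bounded, with bounded support, and let $-\Delta v\le\nu v$ weakly in $\Lambda\setminus\overline{B_r}$. We claim that, with $c$ independent of $v$,
\begin{equation}\label{eq-comp}
\sup_\Lambda v\le c\,m,\qquad m:=\sup_{\Lambda\cap B_{r+2}}v .
\end{equation}

Let $\xi\in\partial\Lambda$ with $|\xi|=r+1$. In the intersection of $\Lambda$ with a small ball around $\xi$, let $h$ solve $-\Delta h=Uh$ with the same boundary values as $v$. The maximum principle in small domains gives $v\le h\le2m$, and (B1) gives $h\le cm\phi$ near $\xi$. On compact subsets of $\Lambda\setminus\overline{B_r}$ the function $\phi$ has a positive lower bound. By compactness, $v\le c_1m\phi$ near the whole sphere $|x|=r+1$, with $c_1$ independent of $v$.

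Let $w:=(v-c_1m\phi)_+$ for $|x|>r+1$ and $w:=0$ otherwise. Then $w\in H^1_0(\Lambda)$ has bounded support and vanishes near that sphere. We test the inequality $(-\Delta-U)(v-c_1m\phi)\le0$ with $w$, and use \eqref{eq-gs} for $\phi$ together with Fatou's lemma:
\[
\int_{\Lambda\setminus B_{r+1}}\phi^2\big|\nabla(w/\phi)\big|^2\dd x\le\int_{\Lambda\setminus B_{r+1}}\big(|\nabla w|^2-Uw^2\big)\dd x\le0 .
\]
So $w/\phi$ is constant on each component of $\Lambda\setminus\overline{B_{r+1}}$. Each component reaches the sphere, hence $w=0$. As $\phi$ is bounded, \eqref{eq-comp} follows.

Suppose that $N(\Lambda)=\infty$. By Lemma~\ref{lem-space}, for each compact $K_0\subset\Lambda$ there is a bounded open subset of $\Lambda\setminus K_0$ whose first Dirichlet eigenvalue is less than $\nu$. Its ground state $v\ge0$, extended by zero, satisfies $-\Delta v\le\nu v$ in $\RR^d$. By \eqref{eq-comp} and the local maximum estimate for subsolutions \cite[Theorem 8.17]{gt},
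\[
\sup v\le c\|v\|_{L^2(B_{r+3})}\le c\,\big|(\Lambda\cap B_{r+3})\setminus K_0\big|^{1/2}\sup v ,
\]
with $c$ independent of $K_0$. This is impossible for large $K_0$. Thus $N(\Lambda)<\infty$.

Finally, let $u\in\cH_0$. By Lemma~\ref{lem-loc} it solves \eqref{eq-bd}. Assume $\supp V\subset B_r$, and let $u_n$ be the orthogonal projection of $u$ in $\cH$ onto $H^1_0(\Lambda\cap B_n)$. Then $u_n\to u$ in $\cH$ and $(-\Delta+V-\nu)u_n=Vu$ in $\Lambda\cap B_n$. By Kato's inequality, the extension of $u_n$ by zero satisfies $-\Delta|u_n|\le\nu|u_n|+V|u|$ in $\RR^d$. By Lemma~\ref{lem-loc} and the local maximum estimate, the $u_n$ are uniformly bounded on $B_{r+2}$. By \eqref{eq-comp} they are uniformly bounded on $\Lambda$, so $u$ is bounded.

\end{document}
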